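\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Two hermitian squares and the BMV coefficients]
{Sums of two hermitian squares\\and the size of the BMV coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the order of magnitude of every coefficient of
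$$\tr((A+tB)^m)\in\R[t]$$
for positive semidefinite matrices $A$ and $B$. Each coefficient lies between two positive multiples of the trace of a sum of two explicit hermitian squares, and the multiples depend on $m$ alone. Nonnegativity of the coefficients is the Bessis-Moussa-Villani conjecture, proved by Stahl. Exact certificates by hermitian squares and commutators are known not to exist for most of them. Our proof cuts words into lattice path excursions and interpolates between Schatten norms of the resulting sums. We also give a one-page proof of Stahl's theorem.
\end{abstract}
\maketitle

\section{Introduction}

In search of monotone bounds for partition functions, Bessis, Moussa and Villani (BMV) \cite{bmv} were led to conjecture that $t\mapsto\tr(e^{A-tB})$ is completely monotone if $A$ is hermitian and $B$ is positive semidefinite. Let $S_{m,k}(A,B)$ be the coefficient of $t^k$ in $(A+tB)^m$, that is, the sum of all words with $k$ letters $B$ and
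$$\ell:=m-k$$
letters $A$. By Lieb and Seiringer \cite{ls}, the conjecture amounts to the following statement, which Stahl \cite{sta} established.

\begin{theorem}[Stahl]\label{stahl}
If $A$ and $B$ are positive semidefinite, then $\tr S_{m,k}(A,B)\ge0$.
\end{theorem}

Single words can have negative trace, so one would like to know which visibly nonnegative quantity is responsible for this inequality. The natural attempt is to put $A=X^2$, $B=Y^2$ and to write $S_{m,k}$ as a sum of \emph{hermitian squares} $g^*g$ and commutators of polynomials in $X$ and $Y$. H\"agele \cite{hag} did so for $m=7$. Klep and Schweighofer \cite{ks} found such certificates for $(m,k)=(14,4)$ and $(14,6)$, and deduced the conjecture for $m\le13$ from Hillar's descent theorem \cite{hil}. They also proved that $S_{6,3}$ has no certificate. This turned out to be the rule: in the range $5\le k\le m-5$, only $(14,6)$ and $(14,8)$ have one \cite{lsp,ks,cdt,ckp}.

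Later progress has been analytic. Hein\"avaara \cite{hei} represented the numbers $\tr S_{m,k}(A,B)$, suitably normalized, as moments of a positive measure in the plane. P\u aunescu, R\u adulescu and Thom \cite{prt} extended this to finite von Neumann algebras. Less is known about the size of these numbers. Dinh, Le and Vuong \cite{dlv} bounded them from below by pinching $B$ to the commutant of $A$. H\"agele proposed a two-sided estimate, see \cite{hag2}, but its upper half $\tr S_{m,k}(A,B)\le\binom mk\tr(A^\ell B^k)$ was disproved by Cha and Lee \cite{cl}. To our knowledge, no matching upper and lower bounds were known for general $(m,k)$.

We show that hermitian squares account for \emph{all} BMV coefficients if one allows a constant factor, and that two squares suffice. With $X:=A^{1/2}$, $Y:=B^{1/2}$, $\ell':=\lfloor\ell/2\rfloor$ and $k':=\lfloor k/2\rfloor$, the first one is the square of
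$$H_{m,k}(A,B):=X^{\ell-2\ell'}\,S_{\ell'+k',k'}(X^2,Y^2)\,Y^{k-2k'}.$$
The second one comes from the \emph{Christoffel word} $C_{m,k}(A,B)$, in which the letters are spread as evenly as possible. It has length $m$, and its $i$-th letter is $B$ if $\lfloor ik/m\rfloor>\lfloor(i-1)k/m\rfloor$ and $A$ otherwise. It is a product of two palindromes \cite{blrs}. Each palindrome in $X^2,Y^2$ is a hermitian square, and $\tr(g^*gh^*h)=\tr((gh^*)^*gh^*)$. Hence $\tr C_{m,k}=\tr(v^*v)$ for a word $v$ in $X,Y$.

We write $\|\cdot\|_p$ for the Schatten norms. We set $\kappa:=2$ if $m$ and $k$ are both even, and $\kappa:=1$ otherwise.

\begin{theorem}\label{main}
For every $m\ge1$ there is a constant $K>0$ such that
\begin{equation}\label{twosided}
\frac1K\left(\|H_{m,k}\|_2^2+\tr C_{m,k}\right)\ \le\ \tr S_{m,k}\ \le\ K\left(\|H_{m,k}\|_2^2+\tr C_{m,k}\right)
\end{equation}
for $0\le k\le m$ and all positive semidefinite $n\times n$ matrices $A,B$, regardless of $n$. If $2\le k\le m-2$, then for each $\ep>0$ there is a $K_\ep$, depending only on $m$ and $\ep$, with
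\begin{equation}\label{leading}
\Big|\tr S_{m,k}-\frac m\kappa\|H_{m,k}\|_2^2\Big|\le\ep\|H_{m,k}\|_2^2+K_\ep\tr C_{m,k}.
\end{equation}
\end{theorem}

For instance, $\tr S_{4j,2j}$ is comparable to $\tr(S_{2j,j}^2)+\tr((AB)^{2j})$. The theorem also shows that the BMV coefficients control the \emph{matrices} $S_{m,k}(A,B)$, which are in general indefinite. Its proof gives this for all integer exponents.

\begin{corollary}\label{powers}
For all integers $m\ge1$ and $r\ge2$ there is a $K>0$ such that
$$\tr\left(|S_{m,k}(A,B)|^r\right)\le K\tr S_{rm,rk}(A,B)$$
for $0\le k\le m$ and all positive semidefinite $A,B$ of the same size.
\end{corollary}

The case $(m,k,r)=(7,3,2)$, with $K=10^7$, was extracted from a computer-generated certificate in \cite[Appendix B]{ks}.

The idea of the proof is to draw a word as a closed path and to cut the path at its median height. Summing over all words, we obtain a polynomial in certain sums over excursions, whose leading term is a hermitian square. All the other terms can be interpolated between this square and one small quantity. Positivity is needed only to bound that quantity.

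Section \ref{paths} contains the combinatorics and Section \ref{norms} the interpolation. In Section \ref{positivity} we estimate the remaining quantity, and Section \ref{proof} assembles the proof. Von Neumann algebras and open questions are the subject of Section \ref{conclude}. The appendix gives a short proof of Theorem \ref{stahl}, so that Theorem \ref{main} does not depend on any earlier solution of the BMV conjecture.

\section{From words to paths}\label{paths}

In Sections \ref{paths}--\ref{positivity} we assume that $k,\ell\ge2$ and that $A,B$ are positive definite. We write $\N=\{1,2,\dots\}$ and put
$$a:=A^\ell,\qquad b:=B^k.$$
We draw the letter $A=a^{1/\ell}$ as a step of height $1/\ell$ and slope $1$, and the letter $B=b^{1/k}$ as a step of height $1/k$ and slope $-1$. Each word in $S_{m,k}$ then ends at the height where it started. We shall have to cut such paths in the middle of a step.

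\begin{definition}
A \emph{bridge} of \emph{size} $s>0$ is a continuous function on $[0,2s]$ that vanishes at both ends and consists of finitely many linear pieces of slope $\pm1$. Its maximal linear pieces are its \emph{runs}; each run is a \emph{rise} or a \emph{fall}. The first and the last run are \emph{outer}, the others are \emph{inner}. A rise is \emph{complete} if its height lies in $\frac1\ell\N$, and a fall is complete if its height lies in $\frac1k\N$.

The \emph{value} of a bridge is the matrix product, read from left to right, with a factor $a^x$ for each rise of height $x$ and a factor $b^y$ for each fall of height $y$. An \emph{excursion} is a bridge with complete inner runs and without zeros in $(0,2s)$. We denote by $E(s)$ the sum of the values of the positive excursions of size $s$.
\end{definition}

The sum $E(s)$ is finite. Rotating a positive excursion by $180^\circ$ gives a negative one with the adjoint value. The negative excursions of size $s$ therefore add up to $E(s)^*$. A positive excursion with two or more peaks has size greater than $\frac1k+\frac1\ell$, whence
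\begin{equation}\label{short}
E(s)=a^sb^s\qquad\text{for }s\le\tfrac1k+\tfrac1\ell.
\end{equation}

A bridge with complete inner runs splits at its zeros into excursions. We call the sequence of their signs and sizes its \emph{type}. The values of all concatenations of excursions of a given type add up to
$$F_1\cdots F_r,\qquad F_i\in\{E(s_i),E(s_i)^*\}.$$
We call this an \emph{excursion product} with \emph{parts} $s_1,\dots,s_r$ and of \emph{size} $s_1+\dots+s_r$.

\begin{lemma}\label{types}
Consider the runs of a concatenation of excursions that meet the level $0$. The heights of these rises modulo $\frac1\ell$, and of these falls modulo $\frac1k$, depend only on the type. All other runs are complete.
\end{lemma}

\begin{proof}
An excursion of size $s$ has exactly one outer rise and one outer fall. Its rises have total height $s$, and so do its falls. Hence the outer rise has height $\equiv s$ modulo $\frac1\ell$, and the outer fall has height $\equiv s$ modulo $\frac1k$. In a concatenation, two adjacent outer runs merge precisely when the two excursions have opposite signs.
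\end{proof}

Thus a set of bridges defined by completeness conditions is a union of full types. This leads to the following decompositions.

\begin{proposition}\label{cut}
\begin{enumerate}[\rm(a)]
\item The difference $\tr S_{m,k}-m\|E(\half)\|_2^2$ is a linear combination of traces of excursion products of size $1$ with at least three parts, all of them $\le\half$.
\item The difference $H_{m,k}-E(\half)-(\kappa-1)E(\half)^*$ is a sum of excursion products of size $\half$ with at least two parts.
\item The number $\tr C_{m,k}$ is the trace of an excursion product of size $1$ with all parts $<\half$.
\end{enumerate}
The sums are finite, the parts are rational, and neither the types nor the coefficients depend on $A$ and $B$.
\end{proposition}

\begin{proof}
(a) Regard the path of a word in $S_{m,k}$ as a function $f$ on $\R/2\Z$. As $h$ runs from $\min f$ to $\max f$, the measure of $\{f>h\}$ decreases strictly and continuously from $2$ to $0$. It is piecewise linear in $h$ with rational data. So it equals $1$ for a unique and rational $h$, the \emph{median} of $f$.

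Let $\mathcal B$ be the set of bridges of size $1$ that are positive on a set of measure $1$ and whose periodic extension has only complete runs. Such a bridge, viewed on $\R/2\Z$, divides uniquely into $m$ steps. By shifting time and height, we get a bijection between
\begin{itemize}
\item words in $S_{m,k}$ with a marked point at the median height, and
\item bridges in $\mathcal B$ with a mark at the start of one of the $m$ steps.
\end{itemize}
A word with $r$ points at the median height corresponds to bridges with $r$ excursions, and their values have the same trace as the word. Consequently $\tr S_{m,k}$ is the sum, over $\mathcal B$, of $m/r$ times the trace of the value.

By Lemma \ref{types}, $\mathcal B$ is a union of full types. In each of them the sizes of the positive excursions add up to $\half$, and so do those of the negative ones. Only two such types have $r=2$. Both occur in $\mathcal B$, since the merged runs have height congruent to $\half+\half$ and are therefore complete. Each of the two contributes $\frac m2\|E(\half)\|_2^2$.

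(b) The terms of $H_{m,k}$ are the values of those bridges of size $\half$ in which all runs are complete, except possibly an initial rise and a final fall. Indeed, for odd $\ell$ such a bridge has to begin with a rise of height $\equiv\frac1{2\ell}$ modulo $\frac1\ell$, which gives the factor $X$. For even $\ell$ all its rises are complete. The same reasoning applies to the falls.

By Lemma \ref{types} these bridges form a union of full types. A single positive excursion always qualifies. A single negative one qualifies exactly when $\half\in\frac1k\N\cap\frac1\ell\N$, that is, when $\kappa=2$.

(c) After $i$ letters, the path of $C_{m,k}$ is at height $\rho/(k\ell)$, where $\rho\in\{0,\dots,m-1\}$ is the residue of $ik$ modulo $m$. The next letter is $B$ if and only if $\rho\ge\ell$. So all peaks lie above the level $(\ell-\half)/(k\ell)$, by less than $\frac1\ell$, and all valleys lie below it, by less than $\frac1k$. Cut the periodic path at this level. The pieces have values $a^sb^s$ with $s<\frac1\ell$ and $b^sa^s$ with $s<\frac1k$, and \eqref{short} applies.
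\end{proof}

\begin{example}\label{runex}
For $(m,k)=(6,3)$, part (a) reads
$$\tr S_{6,3}=6\|E(\half)\|_2^2+12\re\tr\left(E(\tfrac14)E(\tfrac1{12})^*E(\tfrac14)E(\tfrac5{12})^*\right)+2\tr\left((E(\tfrac16)E(\tfrac16)^*)^3\right).$$
The three traces are those of $A^3B^3$, $A^2BAB^2$ and $(AB)^3$. Part (b) becomes
$$H_{6,3}=X(AB+BA)Y=E(\half)+E(\tfrac16)E(\tfrac16)^*E(\tfrac16).$$
\end{example}

\begin{example}
For $(m,k)=(14,4)$ we find $E(\half)=A^5B^2+A^4BAB+A^3BA^2B$. This is the last entry of the vector $\bar v_{14,4}$ that semidefinite programming produced in \cite[Section 5]{ks}.
\end{example}

The sums $E(s)$ are linked by a recursion. Let $\Delta$ be the map $Z\mapsto aZb$. It is positive definite for the Hilbert-Schmidt scalar product, and $\Delta^zZ=a^zZb^z$ for all complex $z$. Put $\Gamma:=\frac1{k\ell}\N\cap(0,\half)$.

\begin{lemma}\label{recursion}
For $0<s\le\half$ we have
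\begin{equation}\label{rec}
E(s)=a^sb^s+\sum_{\si\in\Gamma,\ \si<s}\Delta^{s-\si}N(\si).
\end{equation}
Here $N(\si)$ is a possibly empty sum, independent of $s$, of products $E(s_1)\cdots E(s_r)$ with $r\ge2$, $s_i\in\Gamma$ and $s_1+\dots+s_r=\si$.
\end{lemma}

\begin{proof}
The excursion with one peak gives $a^sb^s$. Any other positive excursion has a lowest valley, at some height $h>0$. Delete the two segments below the level $h$, which contribute the outer factors $a^h$ and $b^h$. What remains is a concatenation of $r\ge2$ positive excursions, of total size $\si=s-h$, with complete inner runs. Conversely, each such concatenation of size $\si<s$ arises exactly once. The inner runs are complete if and only if $s_1,\dots,s_{r-1}\in\frac1k\N$ and $s_2,\dots,s_r\in\frac1\ell\N$. Let $N(\si)$ be the sum of the excursion products of these types.
\end{proof}

\section{From paths to norms}\label{norms}

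The natural Schatten exponent for a bridge of size $s$ is $1/s$. For $0<s\le1$ we therefore set
$$[Z]_s:=\|Z\|_{1/s}^{1/s}=\tr\left(|Z|^{1/s}\right).$$
We have $|\tr Z|\le[Z]_1$ and $[Z+Z']_s\le2^{1/s}([Z]_s+[Z']_s)$. H\"older's inequality takes the form
\begin{equation}\label{holder}
[Z_1\cdots Z_r]_s\le\prod_i[Z_i]_{s_i}^{s_i/s}\qquad(s=s_1+\dots+s_r\le1).
\end{equation}

The next lemma is an argument of real interpolation type. Writing functions of $\Delta$ as Fourier integrals is a familiar device from the theory of matrix means, see \cite{hk}.

\begin{lemma}\label{interpol}
Fix $\ep>0$ and finitely many numbers with $0<\si_i<s<\tau_j\le\half$. There is a $K$, depending only on these data, such that
$$Z=\sum_i\Delta^{s-\si_i}U_i=\sum_j\Delta^{s-\tau_j}V_j\quad\text{implies}\quad[Z]_s\le\ep\sum_j[V_j]_{\tau_j}+K\sum_i[U_i]_{\si_i}.$$
\end{lemma}

\begin{proof}
For $0<\gamma<1$ and $x>0$, Mellin inversion gives
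$$\varphi_\gamma(x):=\frac{x^\gamma}{1+x}=\frac12\int_\R\frac{x^{\mathrm it}\,dt}{\sin\pi(\gamma-\mathrm it)},$$
and the integral converges absolutely. The maps $\Delta^{\mathrm it}$ preserve every unitarily invariant norm $\nu$. Hence the maps $\varphi_\gamma(\Delta/\la)$, $\la>0$, are bounded with respect to $\nu$ by a constant that depends only on $\gamma$.

Apply $(1+\Delta/\la)^{-1}$ to the first expression for $Z$ and $(\Delta/\la)(1+\Delta/\la)^{-1}$ to the second one. Adding the results, we obtain
$$Z=\sum_i\la^{s-\si_i}\varphi_{s-\si_i}(\Delta/\la)U_i+\sum_j\la^{s-\tau_j}\varphi_{1+s-\tau_j}(\Delta/\la)V_j.$$
So, with $K_0$ depending only on the exponents,
$$\nu(Z)\le K_0\Big(\sum_i\la^{s-\si_i}\nu(U_i)+\sum_j\la^{s-\tau_j}\nu(V_j)\Big).$$
For constants $K_1,L>0$ to be chosen, let
$$\rho:=\frac\ep4\sum_j\nu(V_j)^{1/\tau_j}+K_1\sum_i\nu(U_i)^{1/\si_i}.$$
If $\rho=0$, then $Z=0$. Otherwise we take $\la=L\rho$ and get
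$$\nu(Z)\le\rho^sK_0\Big(\sum_iL^{s-\si_i}K_1^{-\si_i}+\sum_jL^{s-\tau_j}(\ep/4)^{-\tau_j}\Big).$$
Choosing first $L$ and then $K_1$ large, independently of $\nu$ and of the matrices, we achieve $\nu(Z)^{1/s}\le\rho$.

We use this for the norms $\nu_1,\dots,\nu_n$, where $\nu_q$ is the mean of the $q$ largest singular values. For $p\ge2$ and any matrix $V$, Hardy's inequality says that
$$\|V\|_p^p\le\sum_{q=1}^n\nu_q(V)^p\le\Big(\frac p{p-1}\Big)^p\|V\|_p^p\le4\|V\|_p^p.$$
Summation over $q$ now proves the lemma with $K=4K_1$.
\end{proof}

Fix a multiple $D$ of $4k\ell$ such that all parts in Proposition \ref{cut} are multiples of $\eta:=1/D$. Everything will be compared with the two quantities
$$M:=\max\left\{[E(s)]_s\mid s\in\eta\N,\ s\le\half\right\}\qquad\text{and}\qquad W:=[E(\eta)]_\eta=[a^\eta b^\eta]_\eta\le M.$$
From now on, constants do not depend on $A$, $B$ or their size. We write $f\lesssim g$ if $f\le Kg$ for such a constant $K$.

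\begin{definition}
A function $q$ of the pair $(A,B)$ is \emph{negligible} if for each $\ep>0$ there is a constant $K_\ep$ with $|q|\le\ep M+K_\ep W$.
\end{definition}

Negligible functions form a vector space containing $W$. If $q\ge0$ is negligible and $0<\theta\le1$, then so is $q^\theta M^{1-\theta}$, by Young's inequality. Together with \eqref{holder}, this gives a rule that we shall use without further mention. Let $Z$ be a fixed sum of excursion products of size $s\le1$ with parts in $\eta\N\cap(0,\half]$. Then $[Z]_s\lesssim M$. Moreover, $[Z]_s$ is negligible if each product has a part $s_i$ for which $[E(s_i)]_{s_i}$ is negligible.

\begin{proposition}\label{negl}
If $s\in\eta\N$ and $s<\half$, then $[E(s)]_s$ is negligible.
\end{proposition}

\begin{proof}
For $t\in\frac1{k\ell}\N$ with $t\le\half$, the interval $[t-\eta,t)$ misses $\Gamma$. So \eqref{rec} yields
\begin{equation}\label{peel}
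E(t)=a^\eta E(t-\eta)b^\eta.
\end{equation}
We insert this into the products that make up $N(\si)$ and use $b^\eta a^\eta=E(\eta)^*$. The result is $N(\si)=\Delta^\eta U(\si)$, where $U(\si)$ is a sum of excursion products
$$E(s_1-\eta)\,E(\eta)^*\,E(s_2-\eta)\cdots E(\eta)^*\,E(s_r-\eta)$$
of size $\si-\eta$. Each of them has a part $\eta$, since $r\ge2$. Hence $[U(\si)]_{\si-\eta}$ is negligible.

We now argue by induction on $s$. For $s=\eta$ there is nothing to prove. Let $s>\eta$ and put $Z:=E(s)+N(s)$, with $N(s):=0$ if $s\notin\Gamma$. Formula \eqref{rec}, once for $s$ and once for $\half$, gives two expressions for $Z$:
\begin{align*}
Z&=\Delta^{s-\eta}E(\eta)+\sum_{\si\in\Gamma,\ \si\le s}\Delta^{s-(\si-\eta)}U(\si),\\
Z&=\Delta^{s-1/2}E(\half)-\sum_{\si\in\Gamma,\ \si>s}\Delta^{s-\si}N(\si).
\end{align*}
These have the form required by Lemma \ref{interpol}. In the first line, $[E(\eta)]_\eta$ and all $[U(\si)]_{\si-\eta}$ are negligible. In the second line, $[E(\half)]_{1/2}$ and all $[N(\si)]_\si$ are $\lesssim M$. As $\ep$ in the lemma is arbitrary, $[Z]_s$ is negligible. All parts in $N(s)$ are smaller than $s$, so $[N(s)]_s$ is negligible by induction. Hence so is $[E(s)]_s$.
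\end{proof}

\begin{proposition}\label{compare}
The following three functions are negligible:
$$\tr S_{m,k}-mM,\qquad\|H_{m,k}\|_2^2-\kappa M,\qquad\tr C_{m,k}.$$
\end{proposition}

\begin{proof}
By Proposition \ref{negl}, $M-\|E(\half)\|_2^2$ is negligible. Every product in Proposition \ref{cut} has a part $<\half$. This settles the first and the third function.

It also shows that $\|H_{m,k}-G\|_2^2$ is negligible for $G:=E(\half)+(\kappa-1)E(\half)^*$. Since $\|G\|_2^2\le4M$, it follows that $\|H_{m,k}\|_2^2-\|G\|_2^2$ is negligible. For $\kappa=1$ we are done. For $\kappa=2$ we have $\|G\|_2^2=2\|E(\half)\|_2^2+2\re\tr(E(\half)^2)$. In this case \eqref{peel} holds for $t=\half$, so
$$\tr\left(E(\half)^2\right)=\tr\left((E(\half-\eta)E(\eta)^*)^2\right),$$
which is negligible.
\end{proof}

\section{The role of positivity}\label{positivity}

In view of Proposition \ref{compare}, it remains to bound $W$ by $\tr C_{m,k}$ and by a multiple of $\tr S_{m,k}$. For $r\in\N$ put
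$$T(r):=\tr\left((A^{\ell/r}B^{k/r})^r\right).$$
By the Araki-Lieb-Thirring inequality \cite{ara}, $T(r)$ is nonincreasing in $r$. Therefore
\begin{equation}\label{alt}
W=T(D/2)\le T(2\ell)\le T(\min\{k,\ell\}).
\end{equation}

\begin{lemma}\label{christoffel}
For all $k,\ell\ge1$ we have $T(\min\{k,\ell\})\le\tr C_{m,k}$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $k=\ell$ both sides equal $\tr((AB)^k)$. In general, counting the letters in front of the $j$-th $B$, or in front of the $i$-th $A$, gives
$$C_{m,k}=\prod_{j=1}^kA^{\lceil j\ell/k\rceil-\lceil(j-1)\ell/k\rceil}B=\prod_{i=1}^\ell AB^{\lfloor ik/\ell\rfloor-\lfloor(i-1)k/\ell\rfloor}.$$
Let $\ell>k$. The first product shows that $C_{m,k}(A,B)=C_{\ell,k}(A,AB)$. The pair $(A,AB)$ is simultaneously similar to $(A,XBX)$. By induction and monotonicity in $r$, both applied to the latter pair,
$$\tr C_{m,k}(A,B)=\tr C_{\ell,k}(A,XBX)\ge\tr\left((A^{(\ell-k)/k}XBX)^k\right)=T(k).$$
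If $k>\ell$, the second product gives $C_{m,k}(A,B)=C_{k,k-\ell}(AB,B)$, and we argue in the same way with $(YAY,B)$.
\end{proof}

The second bound is the only place where Theorem \ref{stahl} enters. We make its positivity quantitative by applying it to perturbations of $A$ of controlled rank.

\begin{proposition}\label{lower}
We have $T(2\ell)\lesssim\tr S_{m,k}$.
\end{proposition}

\begin{proof}
For $x,y\ge0$ let $R:=(1+xA+yB)^{-1}$ and $\Phi(x,y):=\log\det R$. Expanding the logarithm at $(x,y)$ and using Theorem \ref{stahl}, we get for $i+j\ge1$
$$(-\partial_x)^i(-\partial_y)^j\Phi=\frac{i!\,j!}{i+j}\tr S_{i+j,j}(R^{1/2}AR^{1/2},R^{1/2}BR^{1/2})\ge0.$$
For fixed $y>0$, the function
$$g_y(x):=\tr\left((yRB)^{k+1}\right)=\frac{y^{k+1}}{k!}(-\partial_y)^{k+1}\Phi(x,y)$$
is thus completely monotone. By Bernstein's theorem, $g_y(x)=\int e^{-xt}\,d\mu_y(t)$ for a finite positive measure $\mu_y$ on $[0,\infty)$. Its moments are finite, as $g_y$ is smooth at $0$. Since $(-\partial_x)^\ell(-\partial_y)^k\Phi$ is nonnegative,
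\begin{equation}\label{moments}
\int_0^\infty\!\!\int t^\ell\,d\mu_y(t)\,\frac{dy}{y^{k+1}}\le\frac1{k!}(-\partial_x)^\ell(-\partial_y)^k\Phi(0,0)=\frac{\ell!}m\tr S_{m,k}(A,B).
\end{equation}
Put $\psi(t):=t^{k+1}/(1+t)^{k+2}$ and $P_y:=X\psi(yB)X$. Differentiating $g_y$ at $0$ gives
\begin{equation}\label{first}
\int t\,d\mu_y(t)=(k+1)\tr(A\psi(yB)).
\end{equation}

\smallskip
{\it Claim.} We have $\tr(P_y^\ell)\lesssim\int t^\ell\,d\mu_y(t)$, uniformly in $y$.

{\it Proof of claim.} Fix $x>0$. Let $\Pi$ be the spectral projection of $P_y$ for the eigenvalues above $2^\ell/x$, and let $r$ be its rank. Let $\tilde g_y$ and $\tilde\mu_y$ be defined as above with the positive semidefinite matrix $X(1-\Pi)X$ in place of $A$. Clearly $\tilde g_y(0)=g_y(0)$.

At any point of the quadrant, the matrix $yYRY$ has its spectrum in $[0,1]$, and the replacement of $A$ changes it by a matrix of rank at most $r$. The number of its eigenvalues above any given level thus changes by at most $r$. Since $g_y=\tr((yYRY)^{k+1})$, we conclude that $|g_y-\tilde g_y|\le r$ on $[0,\infty)$.

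Now consider the nonnegative function
$$\chi_x(t):=\int_0^t(1-e^{-xv})^\ell\,dv=t+\sum_{i=1}^\ell(-1)^i\binom\ell i\frac{1-e^{-ixt}}{ix}.$$
The measure $\tilde\mu_y$ is positive. Using this and \eqref{first} for both measures, we obtain
$$\int\chi_x\,d\mu_y\ge\int\chi_x\,d(\mu_y-\tilde\mu_y)\ge\tr(\Pi P_y)-\frac{2^\ell r}x=\tr\Big(P_y-\frac{2^\ell}x\Big)_+.$$
We multiply by $x^{-\ell}$ and integrate over $x>0$. Because $\ell\ge2$, the right hand side becomes $2^{-\ell(\ell-1)}\tr(P_y^\ell)/(\ell(\ell-1))$. As $\chi_x(t)=\chi_1(xt)/x$, the left hand side becomes
$$\int_0^\infty\chi_1(v)\frac{dv}{v^{\ell+1}}\cdot\int t^\ell\,d\mu_y(t).$$
The first factor is finite because $\chi_1(v)\le\min\{v,v^{\ell+1}\}$. This proves the claim.

\smallskip
For $j\in\Z$ let $\Pi_j$ be the spectral projection of $B$ for $[2^j,2^{j+1})$. If $2^{-j-1}\le y\le2^{-j}$, then $P_y\ge c\,X\Pi_jX$, where $c>0$ is the minimum of $\psi$ on $[\half,2]$. For these $y$ we thus have $\tr(P_y^\ell)\ge c^\ell\|\Pi_jX\|_{2\ell}^{2\ell}$. The claim and \eqref{moments} now give
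$$V:=\sum_j2^{jk}\|\Pi_jX\|_{2\ell}^{2\ell}\lesssim\tr S_{m,k}.$$

Finally, $T(2\ell)=\|Z\|_{2\ell}^{2\ell}$ for $Z:=B^{k/(4\ell)}XB^{k/(4\ell)}$. Split $Z$ into block diagonals,
$$Z=Z_0+\sum_{d\ge1}(Z_d+Z_d^*),\qquad Z_d:=\sum_j\Pi_jZ\Pi_{j-d}.$$
The blocks of $Z_d$ lie in distinct rows and distinct columns, so
$$\|Z_d\|_{2\ell}^{2\ell}=\sum_j\|\Pi_jZ\Pi_{j-d}\|_{2\ell}^{2\ell}\le\sum_j2^{(2j+2-d)k/2}\|\Pi_jX\|_{2\ell}^{2\ell}=2^{k-dk/2}\,V.$$
The triangle inequality and a geometric series yield $T(2\ell)\lesssim V$.
\end{proof}

\section{Proof of Theorem {\rm\ref{main}}}\label{proof}

If $k\le1$ or $\ell\le1$, then $\|H_{m,k}\|_2^2=\tr C_{m,k}=\tr(A^\ell B^k)$, and $\tr S_{m,k}$ is $\binom mk$ times this number. So let $k,\ell\ge2$. By continuity we may assume that $A$ and $B$ are positive definite. From \eqref{alt}, Lemma \ref{christoffel} and Proposition \ref{lower} we know that
\begin{equation}\label{wbounds}
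W\le\tr C_{m,k}\qquad\text{and}\qquad W\lesssim\tr S_{m,k}.
\end{equation}

Since $W\le M$, Proposition \ref{compare} shows that each of $\tr S_{m,k}$, $\|H_{m,k}\|_2^2$ and $\tr C_{m,k}$ is $\lesssim M$. With $\ep=\half$, it also provides a constant $K$ such that
$$(m-\half)M\le\tr S_{m,k}+KW\qquad\text{and}\qquad(\kappa-\half)M\le\|H_{m,k}\|_2^2+KW.$$
By \eqref{wbounds}, it follows that
\begin{equation}\label{final}
M\lesssim\tr S_{m,k}\lesssim M\qquad\text{and}\qquad M\lesssim\|H_{m,k}\|_2^2+\tr C_{m,k}\lesssim M.
\end{equation}
This proves \eqref{twosided}. By Proposition \ref{compare} again, $\tr S_{m,k}-\frac m\kappa\|H_{m,k}\|_2^2$ is negligible. Bounding $M$ by the second half of \eqref{final} and $W$ by $\tr C_{m,k}$, we arrive at \eqref{leading}.\qed

\medskip\noindent
{\bf Example \ref{runex} continued.} Expanding the square, one finds
$$\tr S_{6,3}=6\,\|X(AB+BA)Y\|_2^2-4\tr((AB)^3).$$
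The two terms are the two squares of Theorem \ref{main}. By \cite{ks}, no identity modulo commutators can remove the minus sign. The theorem says that changing it into a plus sign alters the value only by a bounded factor.

\begin{proof}[Proof of Corollary {\rm\ref{powers}}]
For $k=0$ and $k=m$ the two traces coincide. Otherwise we apply the above to the pair $(rm,rk)$. The words in $S_{m,k}$ are then the values of the bridges of size $1/r\le\half$ all of whose runs are complete. By Lemma \ref{types}, $S_{m,k}$ is a sum of excursion products of size $1/r$ with rational parts. We are free to choose $D$ so that these parts are multiples of $\eta$. Then $[S_{m,k}]_{1/r}\lesssim M\lesssim\tr S_{rm,rk}$ by \eqref{holder} and \eqref{final}.
\end{proof}

\section{Concluding remarks}\label{conclude}

\subsection{What remains open}

Let $k,\ell\ge2$, and let $A,B$ be projections of rank one with $\tr(AB)=\delta$. As $\delta\to0$, we have $\tr S_{m,k}=m\delta+O(\delta^2)$, whereas $\tr C_{m,k}=\delta^{\min\{k,\ell\}}$. So the first square in \eqref{twosided} is indispensable, and the factor $m/\kappa$ in \eqref{leading} is the only possible one. We do not know whether the second square can be omitted from \eqref{twosided}. Our constants are effective, but we have made no attempt to optimize them.

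Theorem \ref{main} is a pair of trace inequalities. It is not an algebraic identity, and by the negative results quoted in the introduction, $S_{m,k}(X^2,Y^2)$ is in general no sum of hermitian squares and commutators of polynomials. We leave open whether it becomes one when noncommutative rational functions are admitted.

\subsection{Finite von Neumann algebras}

In connection with Connes' embedding problem, Klep and Schweighofer \cite[Section 6.2]{ks} asked about the trace of $S_{6,3}$ in II$_1$ factors. By \cite[Theorem A]{prt}, $\tau(S_{m,k}(A,B))\ge0$ for all positive $A,B$ in a von Neumann algebra with a faithful normal tracial state $\tau$. With this in place of Theorem \ref{stahl}, our proofs give Theorem \ref{main} and Corollary \ref{powers} in every such algebra.

Only the following changes are needed. For the inequalities of H\"older and of Araki-Lieb-Thirring one refers to \cite{fk} and \cite{kos}. In Lemma \ref{interpol} one averages the generalized singular numbers \cite{fk} over $(0,q)$ for $0<q\le1$, and uses the integral form of Hardy's inequality. In Proposition \ref{lower} one takes $\Phi=\tau(\log R)$ and measures the rank of an operator by the trace of its support projection.

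\appendix

\section{Self-contained proof of Theorem \ref{stahl}}

We exhibit $\frac1m\tr S_{m,k}$ as a Taylor coefficient of a Pick function, that is, of a holomorphic self-map of the upper half-plane $\mathbb H$. For $n=1$ this is the Pick property of the Fuss-Catalan generating functions, due to Liu and Pego \cite{lp}. Sums of selected roots of a different, linear, matrix equation are used in a similar way in \cite{dlv,prt}.

We may assume that $0<k<m$ and that $A,B$ are positive definite $n\times n$ matrices. Put $p:=m/k>1$. Arguments, logarithms and powers are principal values. For $u\in\mathbb H$ we look at the zeros of
$$y\mapsto\det(A+uy^pB-y)\qquad\text{in}\qquad\Omega_u:=\{y\ne0\mid0<\arg u+p\arg y<\pi\}.$$
On the two rays bounding $\Omega_u$, the number $uy^p$ is real and $y$ is not, so no zero lies there. There are no zeros near $0$, as $A$ is invertible. There are none near $\infty$, as $B$ is invertible and $p>1$. Both statements hold locally uniformly in $u$. By the argument principle, the number of zeros $y_j(u)\in\Omega_u$, counted with multiplicity, is constant, and
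$$h(u):=\sum_j\log y_j(u)-\log\det A$$
is holomorphic on $\mathbb H$.

Let $y$ be one of these zeros and $z:=uy^p\in\mathbb H$. For a unit vector $v$ in the kernel of $A+zB-y$ we have
$$y=\alpha+\beta z,\qquad\alpha:=\langle Av,v\rangle>0,\quad\beta:=\langle Bv,v\rangle>0.$$
Hence $y\in\mathbb H$, and so
\begin{equation}\label{arg}
0<\arg y<(\pi-\arg u)/p.
\end{equation}

Now take $u=\mathrm i\ep$ with $\ep>0$. Then $\pi/2<\arg z-\arg y<\pi$, and $y-\beta z=\alpha$ forces $|y|\le\alpha\le\|A\|$. As $y$ is an eigenvalue of $A+uy^pB$, it lies within $\ep\|A\|^p\|B\|$ of the spectrum of $A$. Fix a simple closed curve $\gamma$ in $\Omega_{\mathrm i}$ around this spectrum, symmetric about the real axis. For small $\ep$ the $y_j(\mathrm i\ep)$ are exactly the zeros inside $\gamma$, and by Rouch\'e's theorem there are $n$ of them. The argument principle and an integration by parts give, for these $u$,
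\begin{align*}
h(u)&=-\frac1{2\pi\mathrm i}\oint_\gamma\tr\log\left(1-uy^p(y-A)^{-1}B\right)\frac{dy}y\\
&=\sum_{j\ge1}\frac{u^j}j\cdot\frac1{2\pi\mathrm i}\oint_\gamma y^{pj-1}\tr\left(((y-A)^{-1}B)^j\right)dy.
\end{align*}
This series has real coefficients, and it continues $h$ to a neighborhood of $0$. For $j=k$ the integrand is rational, because $pk=m$. Expanding it at infinity, we find that the coefficient of $u^k$ is
$$\frac1k\sum_{i_1+\dots+i_k=m-k}\tr(A^{i_1}B\cdots A^{i_k}B)=\frac1m\tr S_{m,k}(A,B).$$
For the last equality, mark a letter $B$ in each word and rotate it to the end.

By \eqref{arg}, $0<\im h(u)<n(\pi-\arg u)/p$. So $\im h$ is the Poisson integral of a bounded function $\pi\xi\ge0$. This function vanishes on the negative axis by the upper bound, and near $0$ because $h$ is real there. It follows that $h'(u)=\int_\delta^\infty\xi(x)(x-u)^{-2}\,dx$ for some $\delta>0$. Comparing coefficients, we conclude that
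$$\frac1m\tr S_{m,k}(A,B)=\int_\delta^\infty\frac{\xi(x)}{x^{k+1}}\,dx\ge0.\qquad\qed$$

\end{document}
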